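\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Def}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vep}{\varepsilon}

\title{Rigidity and M\"obius disjointness: a short spectral proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanigowski, Lema\'nczyk and Radziwi\l\l\ proved Sarnak's conjecture for topological dynamical systems in which every invariant measure is rigid either along a sequence of bounded prime volume or at a polynomial rate. We give a short proof of this theorem, and of its companion for systems with countably many ergodic measures. No extension of the Matom\"aki--Radziwi\l\l\ theorem to progressions of growing modulus is needed. That theorem is quoted only at a fixed rational frequency. The other ingredients are the Tur\'an--Kubilius inequality, Vinogradov's estimate for sums over primes and the Cauchy--Schwarz inequality.
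\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $X$, and let $\mu$ be the M\"obius function. The system $(X,T)$ is \emph{M\"obius disjoint} if
\begin{equation}\label{eq:sarnak}
\lim_{N\to\infty}\frac1N\sum_{m\le N}f(T^mx)\mu(m)=0
\end{equation}
for every $f\in C(X)$ and $x\in X$. Sarnak \cite{Sa} conjectured that zero entropy is enough for this.

Write $M(X,T)$ for the $T$-invariant Borel probability measures and $M^e(X,T)$ for the ergodic ones. A measure $\nu\in M(X,T)$ is \emph{rigid along} an increasing sequence $\{q_n\}\subset\N$ if $f\circ T^{q_n}\to f$ in $L^2(\nu)$ for all $f\in L^2(\nu)$. The \emph{prime volume} of $q\in\N$ is $\sum_{p\mid q}1/p$. At most $\log_2q$ primes divide $q$, so those exceeding $\log q$ contribute $O(1)$, and Mertens' theorem gives, for large $q$,
\begin{equation}\label{eq:volume}
\sum_{p\mid q}\frac1p\le\log\log\log q+O(1).
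\end{equation}
The following notions are due to Kanigowski, Lema\'nczyk and Radziwi\l\l\ \cite{KLR}.

\begin{Def}
A measure $\nu\in M(X,T)$ is \emph{BPV rigid} if it is rigid along a sequence whose prime volumes are bounded. It is \emph{PR rigid} if some $\cF\subset C(X)$ with dense linear span has this property: to each $f\in\cF$ correspond $\delta>0$ and $\{q_n\}\subset\N$ with
\begin{equation}\label{eq:PR}
\sum_{|j|\le q_n^\delta}\|f\circ T^{jq_n}-f\|_{L^2(\nu)}^2\to0.
\end{equation}
The system $(X,T)$ is \emph{good} if each $\nu\in M(X,T)$ is BPV rigid or PR rigid.
\end{Def}

Our purpose is to give a short proof of the two main results of \cite{KLR}.

\begin{Th}\label{thm:main}
Every good system is M\"obius disjoint.
\end{Th}

\begin{Th}\label{thm:countable}
If $M^e(X,T)$ is countable and each of its elements is BPV rigid or PR rigid, then $(X,T)$ is M\"obius disjoint.
\end{Th}

We know of two earlier routes to these theorems.
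\begin{enumerate}
\item The proof in \cite{KLR} rests on cancellation of $\mu$ in almost all short progressions, uniformly in the modulus. This is obtained by going through the Dirichlet polynomial argument of Matom\"aki and Radziwi\l\l\ \cite{MR} again, with a sieve and with hybrid mean value and large value estimates. Theorem~\ref{thm:countable} then needs a separate lifting theorem. Other uniform estimates of this kind are due to Klurman, Mangerel and Ter\"av\"ainen \cite{KMT} and to Wei \cite{Wei}, who used hers to weaken the rigidity hypotheses.
\item The two-point Chowla conjecture, recently proved by OpenAI \cite{OAI}, implies that the spectral measure of $\mu$ is a multiple of Lebesgue measure. This gives M\"obius disjointness whenever all invariant measures have singular spectrum, which is more than we prove. That work uses the estimates of Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT} and adds to them long trace computations on divisibility graphs. (The statement about singular spectrum is also claimed in the preprint \cite{AN}, which we have not verified.)
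\end{enumerate}

We use neither route. From the theory of short intervals we take only the qualitative estimate of \cite{MR,MRT} at one rational frequency at a time, with no uniformity in the denominator (Theorem~\ref{thm:MR}). Some such input is unavoidable: Theorem~\ref{thm:main} gives this estimate back when applied to orbit closures of sequences that have a fixed period on longer and longer blocks.

Here is the idea. Rigidity pushes the spectral measure of $f$ into the sets
$$
B(q,L):=\{\theta\in\R/\Z:\|q\theta\|<1/L\},
$$
where $\|\cdot\|$ is the distance to the nearest integer. So it is enough to show that these sets carry little of a given spectral measure $\sigma$ of $\mu$. Their Lebesgue measure is small, so only the singular part of $\sigma$ matters. Most of that part lies on a compact null set $K$ of irrationals. The Tur\'an--Kubilius inequality bounds the mass near $K$ in terms of the coincidences $p\theta=p'\theta'$, where $p,p'$ are primes and $\theta,\theta'\in B(q,L)$ are near $K$. The key point is that division by a small prime $p'\nmid q$ is unambiguous on $B(q,L)$, so a coincidence forces $\theta'=p\cdot(\theta/p')$. By Vinogradov's estimate, few prime multiples of any one point come near $K$. Hence coincidences are rare.

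This use of Tur\'an--Kubilius is the method of Daboussi--Delange, K\'atai and Bourgain--Sarnak--Ziegler \cite{DD,Ka,BSZ}. It was set aside in \cite{KLR} because powers of a rigid system have complicated joinings; we average over pairs of primes and never consider joinings. Comparing prime dilates of a spectral measure in order to prove M\"obius disjointness goes back to \cite{Bo,ALR}. Deducing orthogonality from singularity of spectral measures (Lemma~\ref{lem:CKM}) is due to Coquet, Kamae and Mend\`es France \cite{CKM}; see \cite{AD,FKL} for applications to $\mu$. What appears to be new is the combination of Lemmas~\ref{lem:null} and~\ref{lem:dilate}. It gives no rate, and it does not recover the uniform estimates in progressions of \cite{KLR,KMT,Wei}.

\section{Nicely rigid points and spectral measures}

As in \cite{KLR}, we prove a statement about individual orbits.

\begin{Def}
A point $x\in X$ is \emph{nicely rigid} if every weak limit point of the measures $\frac1N\sum_{m\le N}\delta_{T^mx}$ is BPV rigid or PR rigid.
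\end{Def}

\begin{Th}\label{thm:point}
If $x$ is nicely rigid, then \eqref{eq:sarnak} holds for all $f\in C(X)$.
\end{Th}

These limit points are invariant, so all points of a good system are nicely rigid. Thus Theorem~\ref{thm:point} contains Theorem~\ref{thm:main}.

\subsection{Spectral measures of sequences}
Put $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. For a bounded sequence $a:\N\to\C$, let
$$
S^a_y(\theta):=\sum_{m\le y}a(m)e(-m\theta),\qquad
d\sigma^a_N:=\frac1N|S^a_N(\theta)|^2\,d\theta .
$$
The measures $\sigma_N^a$ on $\T$ have mass at most $\|a\|_\infty^2$. Their weak limit points are the \emph{spectral measures of $a$}. For $h\ge0$ we have
\begin{equation}\label{eq:corr}
\int e(h\theta)\,d\sigma^a_N(\theta)=\frac1N\sum_{m\le N-h}a(m+h)\overline{a(m)}.
\end{equation}
For $\nu\in M(X,T)$ and $f\in L^2(\nu)$, let $\sigma_{f,\nu}$ be the usual spectral measure, given by $\int e(h\theta)\,d\sigma_{f,\nu}=\int f\circ T^h\cdot\overline f\,d\nu$ for $h\in\Z$.

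\begin{Lemma}[\cite{CKM}]\label{lem:CKM}
Suppose that $\sigma^a_{N_i}\to\tau$ and $\sigma^\mu_{N_i}\to\sigma$ weakly, with $\tau\perp\sigma$. Then $\frac1{N_i}\sum_{m\le N_i}a(m)\mu(m)\to0$.
\end{Lemma}

\begin{proof}
For continuous $\phi:\T\to[0,1]$, Parseval's identity and Cauchy--Schwarz give
\begin{align*}
\Big|\frac1N\sum_{m\le N}a(m)\mu(m)\Big|
&\le\frac1N\int\big(\phi+(1-\phi)\big)|S_N^a||S_N^\mu|\,d\theta\\
&\le\Big(\int\phi\,d\sigma^a_N\Big)^{1/2}+\|a\|_\infty\Big(\int(1-\phi)\,d\sigma^\mu_N\Big)^{1/2}.
\end{align*}
Let $N=N_i\to\infty$. As $\tau\perp\sigma$, we can choose $\phi$ to make both $\int\phi\,d\tau$ and $\int(1-\phi)\,d\sigma$ as small as we wish.
\end{proof}

\section{Spectral measures of the M\"obius function and the proof of Theorem~\ref{thm:point}}

\subsection{The mass near fractions with a given denominator}
The arithmetic content of the paper is the following result.

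\begin{Th}\label{thm:spec}
Let $\sigma$ be a spectral measure of $\mu$. Suppose that $L_n\to\infty$ and that $q_n\in\N$ satisfy, for all large $n$,
\begin{equation}\label{eq:cond}
\sum_{p\mid q_n}\frac1p\le\frac12\log\log L_n.
\end{equation}
Then $\sigma(B(q_n,L_n))\to0$.
\end{Th}

Apart from the prime number theorem and Mertens' theorem, we quote two results. The first follows from \cite[Theorem~1.7 and (1.12)]{MRT}; for $\alpha=0$ it is in \cite{MR}.

\begin{Th}[Matom\"aki--Radziwi\l\l--Tao]\label{thm:MR}
For each fixed rational $\alpha$,
$$
\lim_{H\to\infty}\limsup_{N\to\infty}\frac1N\sum_{m\le N}\Big|\frac1H\sum_{h\le H}\mu(m+h)e(-h\alpha)\Big|=0.
$$
\end{Th}

If $\sigma=\lim_i\sigma^\mu_{N_i}$, then expanding the squares and using \eqref{eq:corr} gives
$$
\sigma(\{\alpha\})\le\int\Big|\frac1H\sum_{h\le H}e(h(\theta-\alpha))\Big|^2d\sigma
=\lim_{i\to\infty}\frac1{N_i}\sum_{m\le N_i}\Big|\frac1H\sum_{h\le H}\mu(m+h)e(-h\alpha)\Big|^2.
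$$
So \emph{$\sigma$ has no atoms at rational points}. This is our only use of Theorem~\ref{thm:MR}.

The second result is a qualitative form of Vinogradov's estimate.

\begin{Th}[Vinogradov]\label{thm:V}
Let $P_i\to\infty$ and $\alpha_i\in\T$. If $P_i\|r\alpha_i\|\to\infty$ for every $r\in\N$, then $\sum_{p\le P_i}e(p\alpha_i)=o(\pi(P_i))$.
\end{Th}

To read this off from the textbook bounds, drop the index $i$ and put $Q=(\log P)^{10}$. Write $\alpha=b/r+\beta$ with $(b,r)=1$, $r\le P/Q$ and $|\beta|\le Q/(rP)$. By \cite[Theorem~3.1 and Lemma~3.1]{Va},
$$
\sum_{p\le P}e(p\alpha)\log p=
\begin{cases}
O\big((\log P)^4(Pr^{-1/2}+P^{4/5}+(Pr)^{1/2})\big)&\text{if }r>Q,\\[2pt]
\frac{\mu(r)}{\varphi(r)}\sum_{m\le P}e(m\beta)+o(P)&\text{if }r\le Q.
\end{cases}
$$
This is $o(P)$ unless $r$ and $P|\beta|$ are both bounded along a subsequence, which the hypothesis excludes. The prime number theorem removes the weight $\log p$.

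\subsection{Prime multiples and null sets}

\begin{Lemma}\label{lem:null}
Let $K\subset\T$ be a compact set of Lebesgue measure zero with no rational point, and let $\vep>0$. There are an open set $U\supset K$ and $P_0\ge2$ such that
$$
\#\{p\le P:p\xi\in U\}\le\vep\pi(P)\qquad\text{for all }P\ge P_0\text{ and all }\xi\in\T.
$$
\end{Lemma}

\begin{proof}
If not, there are $P_i\to\infty$ and $\xi_i\in\T$ such that $\rho_i:=\pi(P_i)^{-1}\sum_{p\le P_i}\delta_{p\xi_i}$ gives mass more than $\vep$ to the $1/i$-neighbourhood of $K$. Along a subsequence $\rho_i\to\rho$ weakly. Every closed neighbourhood of $K$ has $\rho$-measure at least $\vep$, so $\rho(K)\ge\vep$.

Suppose that $P_i\|r\xi_i\|\to\infty$ for every $r\in\N$. Theorem~\ref{thm:V}, applied to $h\xi_i$ for each $h\ne0$, shows that $\rho$ is Lebesgue measure. Then $\rho(K)=0$, a contradiction.

Otherwise, for some $r\in\N$ and along a further subsequence, $r\xi_i=y_i/P_i\bmod1$ with $y_i\to y\in\R$. By the prime number theorem the points $p/P_i$, $p\le P_i$, equidistribute in $[0,1]$. So the image of $\rho$ under $\theta\mapsto r\theta$ is the distribution of $ty\bmod1$, with $t$ uniform in $[0,1]$. This is absolutely continuous if $y\ne0$ and equals $\delta_0$ if $y=0$. In both cases it gives no mass to $rK$, which is a null set not containing $0$. Again $\rho(K)=0$.
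\end{proof}

\subsection{Dilations on $B(q,L)$}

\begin{Lemma}\label{lem:dilate}
Let $U\subset\T$ be open and $E=U\cap B(q,L)$. Let $\cQ\subset(P/2,P]$ be a set of primes, all at most $L/3$ and none dividing $q$. Let $G$ be a trigonometric polynomial.
\begin{enumerate}
\item[(i)] For $p\in\cQ$ we have $\int_E|G(p\theta)|^2d\theta\le p^{-1}\|G\|_{L^2(\T)}^2$.
\item[(ii)] If $\#\{p\in\cQ:p\xi\in U\}\le D$ for every $\xi\in\T$, then
$$
\int_E\Big|\sum_{p\in\cQ}G(p\theta)\Big|^2d\theta\le\frac{2D|\cQ|}P\|G\|_{L^2(\T)}^2.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
For $p\in\cQ$ and $\gamma\in\T$,
\begin{equation}\label{eq:torsion}
p\gamma=0\ \text{ and }\ \|q\gamma\|<3/L\quad\Longrightarrow\quad\gamma=0.
\end{equation}
Indeed, $q\gamma$ is a multiple of $1/p$ with $\|q\gamma\|<1/p$, so $q\gamma=0$, and $(p,q)=1$. In particular $\theta\mapsto p\theta$ is injective on $E$. Hence, for measurable $g\ge0$,
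\begin{equation}\label{eq:change}
\int_Eg(p\theta)\,d\theta=\frac1p\int_{pE}g(\eta)\,d\eta,
\end{equation}
which gives (i).

For (ii), fix $\theta\in E$ and $p'\in\cQ$. We claim that $p\theta\in p'E$ for at most $D$ primes $p\in\cQ$. Write $\theta=b/q+\beta$ with $b\in\Z$ and $|\beta|<1/(qL)$. Solve $p'c\equiv b\pmod q$ and put $\xi=c/q+\beta/p'$. Then $p'\xi=\theta$ and $\|q\xi\|<1/(p'L)$. Suppose that $p\theta=p'\theta'$ with $\theta'\in E$. The point $\gamma=p\xi-\theta'$ satisfies
$$
p'\gamma=0,\qquad\|q\gamma\|<\frac p{p'L}+\frac1L<\frac3L.
$$
By \eqref{eq:torsion}, $p\xi=\theta'\in U$. As $\xi$ does not depend on $p$, the claim follows.

We finish with Schur's test. Let $w=\sum_{p'\in\cQ}\mathbf 1_{p'E}$. For $\theta\in E$ we have $w(p\theta)\ge1$ for all $p\in\cQ$, and $\sum_{p\in\cQ}w(p\theta)\le D|\cQ|$ by the claim. By Cauchy--Schwarz and \eqref{eq:change},
$$
\int_E\Big|\sum_{p\in\cQ}G(p\theta)\Big|^2d\theta
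\le D|\cQ|\sum_{p\in\cQ}\int_E\frac{|G(p\theta)|^2}{w(p\theta)}\,d\theta
\le\frac{2D|\cQ|}P\sum_{p\in\cQ}\int_{pE}\frac{|G(\eta)|^2}{w(\eta)}\,d\eta.
$$
Each $\eta$ lies in exactly $w(\eta)$ of the sets $pE$, so the last sum is at most $\|G\|_{L^2(\T)}^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spec}}
All implied constants below are absolute. Fix an integer $k\ge2$, and write $\sigma=\sigma_{\rm ac}+\sigma_{\rm s}$ for the Lebesgue decomposition. Since $\sigma$ has no rational atoms, inner regularity gives a compact null set $K$ without rational points such that $\sigma_{\rm s}(\T\setminus K)<1/k$. Take $U$ and $P_0$ from Lemma~\ref{lem:null} with $\vep=k^{-3}$. The Lebesgue measure of $B(q_n,L_n)$ is $2/L_n\to0$, so
$$
\limsup_{n\to\infty}\sigma\big(B(q_n,L_n)\setminus U\big)\le1/k.
$$
As $k$ is arbitrary, it suffices to prove that $\sigma(U\cap B(q_n,L_n))\ll1/k$ for large $n$.

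Drop the index $n$ and put
$$
E=U\cap B(q,L),\qquad\cP=\{p:P_0<p\le L/3,\ p\nmid q\},\qquad W=\sum_{p\in\cP}\frac1p.
$$
By \eqref{eq:cond} and Mertens' theorem, for large $n$ we have
\begin{equation}\label{eq:W}
W\ge\tfrac13\log\log L\ge k.
\end{equation}
Fix such an $n$, let $N$ be large in terms of everything chosen so far, and write $S_y=S^\mu_y$.

Let $\omega(m)$ be the number of $p\in\cP$ that divide $m$. The function $(\omega-W)^2$ is periodic with mean $\sum_{p\in\cP}\frac1p(1-\frac1p)\le W$; this is the Tur\'an--Kubilius inequality in the form we need. Moreover,
\begin{equation}\label{eq:mult}
\Big|\omega(m)\mu(m)+\sum_{p\in\cP,\ p\mid m}\mu(m/p)\Big|\le1.
\end{equation}
Indeed, the left side vanishes for square-free $m$, while if $\ell^2\mid m$ for a prime $\ell$, only the term with $p=\ell$ can be non-zero. By Parseval's identity, these two facts give
\begin{equation}\label{eq:TK}
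\Big\|WS_N(\theta)+\sum_{p\in\cP}S_{N/p}(p\theta)\Big\|_{L^2(\T)}\ll\sqrt{WN}\le W\sqrt{N/k}.
\end{equation}

Put $P_j=e^{j/k}$ and split $\cP$ into the blocks $\cQ_j=\cP\cap(P_{j-1},P_j]$. A non-empty block has $1\le j\le k\log L$ and $P_j>P_0$, and it lies in $(P_j/2,P_j]$. For $p\in\cQ_j$, the polynomial $S_{N/p}-S_{N/P_j}$ has at most $N/(kp)+1\le2N/(kp)$ terms. So Lemma~\ref{lem:dilate}(i) gives
\begin{equation}\label{eq:cutoff}
\sum_j\sum_{p\in\cQ_j}\big\|S_{N/p}(p\theta)-S_{N/P_j}(p\theta)\big\|_{L^2(E)}
\le\sum_{p\in\cP}\frac{\sqrt{2N/k}}p\ll W\sqrt{N/k}.
\end{equation}
By the choice of $U$, Lemma~\ref{lem:dilate}(ii) applies to each non-empty $\cQ_j$ with $D=k^{-3}\pi(P_j)$. Since $|\cQ_j|\le\pi(P_j)\ll kP_j/j$ and $\|S_{N/P_j}\|_{L^2(\T)}^2\le N/P_j$, it gives
$$
\Big\|\sum_{p\in\cQ_j}S_{N/P_j}(p\theta)\Big\|_{L^2(E)}
\le\sqrt{\frac{2N}{k^3}}\,\frac{\pi(P_j)}{P_j}\ll\frac{\sqrt{N/k}}j.
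$$
By \eqref{eq:W} we have $\sum_{j\le k\log L}1/j\ll W$, so these norms also add up to $O(W\sqrt{N/k})$. Together with \eqref{eq:TK} and \eqref{eq:cutoff}, this yields $\|S_N\|_{L^2(E)}\ll\sqrt{N/k}$. In other words, $\sigma^\mu_N(E)\ll1/k$ for all large $N$. The set $E$ is open, so the same bound holds for $\sigma(E)$. \qed

\subsection{Proof of Theorem~\ref{thm:point}}
We first record what Theorem~\ref{thm:spec} says about rigid measures.

\begin{Cor}\label{cor:sing}
Let $\sigma$ be a spectral measure of $\mu$, and let $\nu\in M(X,T)$ be BPV rigid or PR rigid. Then $\sigma_{f,\nu}\perp\sigma$ for every $f\in L^2(\nu)$.
\end{Cor}

\begin{proof}
For a given $f$, by Theorem~\ref{thm:spec} it is enough to find $q_n$ and $L_n\to\infty$ satisfying \eqref{eq:cond} such that $B_n=B(q_n,L_n)$ has $\sigma_{f,\nu}(\T\setminus B_n)\to0$. We use
$$
\|f\circ T^h-f\|_{L^2(\nu)}^2=\int|e(h\theta)-1|^2d\sigma_{f,\nu}\ge16\int\|h\theta\|^2d\sigma_{f,\nu}.
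$$

In the BPV case, let $L_n\to\infty$ so slowly that $L_n\|f\circ T^{q_n}-f\|_{L^2(\nu)}\to0$. Then \eqref{eq:cond} holds for large $n$, and $\sigma_{f,\nu}(\T\setminus B_n)\to0$ by Chebyshev's inequality.

In the PR case, suppose first that $f\in\cF$. If some value $q$ occurs infinitely often in $\{q_n\}$, then $f\circ T^q=f$ in $L^2(\nu)$ and the previous paragraph applies to the constant sequence $q$. So let $q_n\to\infty$ and take $L_n=\lfloor q_n^\delta\rfloor$. Then \eqref{eq:cond} follows from \eqref{eq:volume}. For $\theta\notin B_n$, the least $j\in\N$ with $j\|q_n\theta\|\ge1/4$ satisfies $j\le L_n$ and $\|jq_n\theta\|\ge1/4$. Hence, by \eqref{eq:PR},
$$
\sigma_{f,\nu}(\T\setminus B_n)\le\sum_{j=1}^{L_n}\|f\circ T^{jq_n}-f\|_{L^2(\nu)}^2\to0.
$$
A general $f\in L^2(\nu)$ lies in the closed span of countably many $f_i\in\cF$. Choose a Borel set $A$ of full $\sigma$-measure with $\sigma_{f_i,\nu}(A)=0$ for all $i$. The spectral projection attached to $A$ annihilates every $f_i$, hence also $f$. Thus $\sigma_{f,\nu}(A)=0$.
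\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Put $a(m)=f(T^mx)$. Any sequence of integers tending to infinity has a subsequence $\{N_i\}$ along which $\frac1{N_i}\sum_{m\le N_i}\delta_{T^mx}\to\nu$ and $\sigma^\mu_{N_i}\to\sigma$, for some $\nu$ and $\sigma$. By \eqref{eq:corr}, $\sigma^a_{N_i}\to\sigma_{f,\nu}$. Corollary~\ref{cor:sing} gives $\sigma_{f,\nu}\perp\sigma$, so by Lemma~\ref{lem:CKM} the averages in \eqref{eq:sarnak} tend to zero along $\{N_i\}$. This proves \eqref{eq:sarnak}.
\end{proof}

\section{Countably many ergodic measures. Proof of Theorem~\ref{thm:countable}}

Let $M^e(X,T)=\{\nu_1,\nu_2,\ldots\}$. By the ergodic decomposition, each $\nu\in M(X,T)$ is a convex combination $\sum_ic_i\nu_i$. Then $\sigma_{f,\nu}=\sum_ic_i\sigma_{f,\nu_i}$ for $f\in C(X)$. By Corollary~\ref{cor:sing}, each summand is singular to every spectral measure $\sigma$ of $\mu$. There are only countably many summands, so $\sigma_{f,\nu}\perp\sigma$. This singularity is all that the proof of Theorem~\ref{thm:point} uses, so \eqref{eq:sarnak} follows. \qed

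\begin{Remark}
The same argument gives the strong MOMO property of \cite{AKLR}, which is also studied in \cite{KLR}. Under the hypotheses of Theorem~\ref{thm:main} or~\ref{thm:countable}, if $f\in C(X)$ and $b_1<b_2<\cdots$ are natural numbers with $b_{j+1}-b_j\to\infty$, then
$$
\frac1{b_J}\sum_{j<J}\Big\|\sum_{b_j\le m<b_{j+1}}\mu(m)f\circ T^m\Big\|_{C(X)}\to0.
$$
Indeed, the $j$th norm equals $\sum_{b_j\le m<b_{j+1}}a(m)\mu(m)$, where $a(m)=z_jf(T^mx_j)$ on this block, for suitable $x_j\in X$ and $|z_j|=1$. Since $J=o(b_J)$, any limit $\nu$ of the measures $b_J^{-1}\sum_{j<J}\sum_{b_j\le m<b_{j+1}}\delta_{T^mx_j}$ along a subsequence is invariant, and $\sigma^a_{b_J}\to\sigma_{f,\nu}$ along that subsequence. Now apply Lemma~\ref{lem:CKM} as before.
\end{Remark}

\begin{Remark}
All the results hold for the Liouville function as well. Theorem~\ref{thm:MR} is valid for it by \cite[Theorem~1.3]{MRT}, and the left side of \eqref{eq:mult} is then identically zero.
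\end{Remark}

\end{document}
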